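\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\newcommand{\mynewtheorem}[2]{\newtheorem{#1}{\indent #2}}
\mynewtheorem{lemma}{Lemma}
\mynewtheorem{proposition}{Proposition}
\mynewtheorem{theorem}{Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Products of Digit Sums in Balanced Grid Colourings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Let $B(m, n)$ be the number of $2m \times 2n$ binary matrices with equally many $0$s and $1$s in every row and column. A conjecture of Bhattacharya says that the exponent of $2$ in $B(m, n)$ is the product $s_2(m)s_2(n)$ of the binary digit sums of $m$ and $n$. The general lower bounds known so far are linear in these digit sums. We prove that the exponent is always at least a constant multiple of their product. This is a special case of a two-dimensional counterpart of Kummer's theorem, valid for all primes and for unbalanced matrices too. We also prove the conjecture exactly when $s_2(m) \le 3$ and $n$ is arbitrary, and when $m$ is arbitrary and the binary $1$s of $n$ are at least $s_2(m) - 1$ positions apart. \end{abstract}

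\section{Introduction} \label{intro}

Fix two positive integers $m$ and $n$. A black-and-white colouring of a $2m \times 2n$ grid is \emph{balanced} when the two colours are equally represented in every row and every column. We identify colourings with $\{0, 1\}$-matrices, and we write $B(m, n)$ for the number of balanced ones. Equivalently, $B(m, n)$ counts the Eulerian orientations of $K_{2m, 2n}$. We have $B(1, n) = \binom{2n}{n}$, but no such formula is known in general. See \cite{DKTZ} for the difficulties of computing these numbers.

Let $\nu_p(x)$ be the exponent of the prime $p$ in $x$, with $\nu_p(0) = \infty$, and let $s_p(x)$ be the sum of the digits of $x$ in base $p$. Bhattacharya conjectured (see \cite{B1}) that \[\nu_2(B(m, n)) = s_2(m)s_2(n).\]

Beluhov \cite{B1} proved this when $m$ is of the form $2^k$ or $2^k + 1$, and also when any two $1$s in the binary expansion of $n$ are separated by at least $s_2(m)s_2(n)$ zeroes. The same paper gives the lower bound $s_2(m) + s_2(n) - 1$ for all $m$ and $n$, and the lower bound $2s_2(n)$ for odd $m \ge 3$. In \cite{B2}, Beluhov went on to study the exponent of $2$ in the number of closed walks in $\mathbb{Z}^d$. That work was prompted by the conjecture, and it closes by asking how the conjecture might be approached.

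One can see why the known bounds are linear. Permuting the rows accounts for one digit sum, and permuting the columns accounts for the other. The conjecture, however, calls for a separate factor of $2$ from every \emph{pair} of digits. Our main result is that divisibility on this scale does occur.

\begin{theorem} \label{main} For all positive integers $m$ and $n$, it holds that $\nu_2(B(m, n)) \ge s_2(m)s_2(n)/2700$. \end{theorem}

For typical $m$ and $n$ of size $X$, this raises the lower bound from order $\log X$ to order $(\log X)^2$. Apart from the constant, which we have not tried to optimise, it is the best possible bound in terms of the two digit sums. Indeed, by the sparse case above, the value $s_2(m)s_2(n)$ is attained for every choice of $s_2(m)$ and $s_2(n)$.

The effect turns out to be special neither to the prime $2$ nor to balanced matrices. Fix a prime $p$, and number the digits in base $p$ from the right, starting with $1$. Let $\bfc$ be a nonempty multiset of integers between $0$ and $H$. We call a position $i \ge 1$ \emph{marked} for $(\bfc, H)$ when all elements $c$ of $\bfc$ are congruent modulo $p^i$, and the $i$-th digits of $c$ and $H - c$ add up to $p$ or more. By Kummer's theorem, each marked position contributes a factor of $p$ to $\binom{H}{c}$. In two dimensions, the contributions multiply:

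\begin{theorem} \label{gen} Let $\bfr$ be a multiset of $M$ integers between $0$ and $N$, and let $\bfc$ be a multiset of $N$ integers between $0$ and $M$. Suppose that $k$ positions are marked for $(\bfc, M)$ and $\ell$ positions are marked for $(\bfr, N)$. Consider the $M \times N$ binary matrices whose row sums form $\bfr$ and whose column sums form $\bfc$, in any order. The exponent of $p$ in the number of these matrices is at least $k\ell/2700$. \end{theorem}

Theorem \ref{main} is the case where $p = 2$, $M = 2m$, $N = 2n$, all row sums are $n$, and all column sums are $m$.

We do not settle the conjecture in full. By a different method, though, we obtain the exact exponent in two wide families.

\begin{theorem} \label{exact} The identity $\nu_2(B(m, n)) = s_2(m)s_2(n)$ holds in each of the following cases:

(a) $s_2(m) \le 3$, and $n$ is arbitrary.

(b) The positions of any two $1$s in the binary expansion of $n$ differ by at least $s_2(m) - 1$. \end{theorem}

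Part (a) contains the families $2^k$ and $2^k + 1$, and it covers every $m \le 14$. Part (b) contains the sparse family of \cite{B1}, and the spacing it requires no longer depends on $n$.

Both methods compare a power of a polynomial with the result of raising its variables to that power. This device is standard in the study of constant-term sequences \cite{SS, MV}, and in \cite{B1} it is used to break a binary expansion inside a long run of zeroes. For Theorem \ref{gen}, we must break expansions where there are no such runs, many times over and in both directions. The main task is to keep control of the carries which cross the breaks. For Theorem \ref{exact}, we expand by means of the Artin--Hasse exponential, an idea which goes back to Dwork \cite{D}. The resulting factorisation into blocks is akin to the one in \cite{MV}. We also use the divisibility of the Domb numbers established in \cite{B2}.

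The paper is organised as follows: Section \ref{init} introduces a wider counting problem which is suitable for induction. Sections \ref{cut-i} and \ref{cut-ii} explain how to cut one such problem into two, and Section \ref{proof} completes the proof of Theorem \ref{gen}. Parts (b) and (a) of Theorem \ref{exact} are proved in Sections \ref{sparse} and \ref{three}, respectively. Section \ref{further} discusses what remains open.

\section{Initial Observations} \label{init}

The prime $p$ is fixed until the end of Section \ref{proof}. Let $X$ be a finite multiset whose distinct elements occur with multiplicities $\mu_1$, $\mu_2$, $\ldots$, $\mu_h$. Writing $\{x\}$ for the fractional part of $x$, we define the \emph{load} of $X$ at position $i \ge 1$ and the total load of $X$ by \[\rho_i(X) = \sum_{a = 1}^h \left\{ \frac{\mu_a}{p^i} \right\}, \qquad \sigma(X) = \sum_{i \ge 1} \rho_i(X) = \frac{1}{p - 1}\sum_{a = 1}^h s_p(\mu_a).\]

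Clearly, $\rho_i(X) \le |X|/p^i$ and $\rho_i(X) \le (1 - p^{-i})h$. Fractional parts are subadditive, so applying a function to the elements of $X$ cannot increase any load. In this notation, Kummer's theorem says that the exponent of $p$ in the number of orderings of $X$ is $\sigma(X) - s_p(|X|)/(p - 1)$.

A \emph{board} $\cB$ consists of the following data: two nonnegative integers $\alpha$ and $\beta$; a grid with $M \ge 0$ rows and $N \ge 0$ columns; an integer \emph{target} for each row and each column; a multiset $\bfu$ of $M$ integers between $0$ and $\beta$; and a multiset $\bfv$ of $N$ integers between $0$ and $\alpha$. We denote the multisets of row and column targets by $\bfr$ and $\bfc$.

When the grid is filled with $0$s and $1$s, the \emph{shortfall} of a row or column is its target minus its sum. A \emph{filling} of $\cB$ is a binary matrix whose row shortfalls form $\bfu$ and whose column shortfalls form $\bfv$, in any order. The shortfalls will play the role of carries received from neighbouring boards. Transposing a board exchanges $(M, \alpha, \bfr, \bfu)$ with $(N, \beta, \bfc, \bfv)$, so each statement below has a transposed version.

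Let $Z = Z(\cB)$ be the number of fillings. It does not depend on the order of the targets. We call $\cB$ \emph{live} when $Z \neq 0$. The column targets of a live board lie between $0$ and its \emph{height} $H = M + \alpha$, and the row targets lie between $0$ and its \emph{width} $W = N + \beta$. For a live board, we set $\nu = \nu_p(Z)$ and define the \emph{cost} \[\Gamma = 3\nu + \sigma(\bfr) - \sigma(\bfu) + \sigma(\bfc) - \sigma(\bfv).\]

The cost is an integer, because multisets of equal size have loads which differ by integers. Its advantage over $\nu$ is that it also controls the loads.

\begin{lemma} \label{cost} Every live board satisfies $\nu \le \Gamma$. Furthermore, $\rho_i(\bfr) \le \rho_i(\bfu) + \Gamma$ and $\rho_j(\bfc) \le \rho_j(\bfv) + \Gamma$ for all $i$ and $j$. \end{lemma}

\begin{myproof} The row permutations which preserve the targets act on the fillings. Given a filling, let $X$ be the multiset of its rows, each one recorded together with its target. By Kummer's theorem, the exponent of $p$ in the size of its orbit is $\sum_i (\rho_i(X) - \rho_i(\bfr))$. Both $\bfr$ and $\bfu$ are images of $X$, so $\rho_i(X)$ is at least as large as both $\rho_i(\bfr)$ and $\rho_i(\bfu)$. Since this is true of all orbits, \[\nu \ge \sum_i \max\{0, \rho_i(\bfu) - \rho_i(\bfr)\}.\]

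The same reasoning applies to the columns. Hence, \[\Gamma \ge \nu + \sum_i \max\{0, \rho_i(\bfr) - \rho_i(\bfu)\} + \sum_j \max\{0, \rho_j(\bfc) - \rho_j(\bfv)\}. \qedhere\] \end{myproof}

We also need a generating function. Take variables $y_1$, $\ldots$, $y_N$ and $z_0$, $\ldots$, $z_\beta$. Let $e_a$ be the elementary symmetric polynomial of degree $a$ in $y_1$, $\ldots$, $y_N$, taken to be zero unless $0 \le a \le N$. Let $S_\bfv$ be the sum of the distinct monomials in $y_1$, $\ldots$, $y_N$ whose exponents form $\bfv$. Set $g_r = \sum_{u = 0}^\beta z_ue_{r - u}$ and $z^\bfu = \prod_{u \in \bfu} z_u$. With square brackets denoting the extraction of a coefficient, \[Z = [y_1^{c_1} \cdots y_N^{c_N}z^\bfu] \; S_\bfv \prod_{r \in \bfr} g_r. \tag{\textbf{Z}}\]

\section{Cutting Boards I} \label{cut-i}

In a live board, we call a position \emph{vertically marked} when it is marked for $(\bfc, H)$ and \emph{horizontally marked} when it is marked for $(\bfr, W)$. If $i$ is vertically marked, then every column target $c$ satisfies \[H \bmod p^i = (c \bmod p^i) + ((H - c) \bmod p^i) - p^i < c \bmod p^i. \tag{\textbf{M}}\]

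Our first goal is to get one factor of $p$ out of one pair of marked positions. The idea is that, modulo $p$, the number of rows can be reduced until it is bounded in terms of the width, and the number of columns until it is bounded in terms of the height. When $\alpha$ and $\beta$ are small, these two bounds are incompatible.

\begin{lemma} \label{peel} Suppose that $p$ does not divide $Z$, that $i$ is vertically marked, and that $j$ is horizontally marked. Let $H_0 = H \bmod p^i$ and $W_0 = W \bmod p^j$. Then \[\rho_i(\bfu) \le (1 - p^{-i})(\alpha - H_0) \qquad \text{or} \qquad \rho_j(\bfv) \le (1 - p^{-j})(\beta - W_0).\] \end{lemma}

\begin{myproof} Suppose that some row target $r$ occurs at least $p^i$ times. Modulo $p$, we may replace $g_r^{p^i}$ in (\textbf{Z}) with the sum of the $p^i$-th powers of the monomials of $g_r$. So $Z$ is congruent to a sum of numbers $Z(\cB')$. Each $\cB'$ is obtained by deleting $p^i$ rows with target $r$, deleting $p^i$ equal elements of $\bfu$, and decreasing some column targets by $p^i$. We pass to one such $\cB'$ for which $p$ does not divide $Z(\cB')$. Similarly, we can delete $p^j$ columns whenever some column target occurs at least $p^j$ times.

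These moves preserve $\alpha$, $\beta$, $\rho_i(\bfu)$, and $\rho_j(\bfv)$. They preserve the height and the column targets modulo $p^i$, as well as the width and the row targets modulo $p^j$. Apply them for as long as possible. We end up with a live board which has $M'$ rows and $N'$ columns, say. Write $M' + \alpha = ap^i + H_0$ and $N' + \beta = bp^j + W_0$.

By (\textbf{M}), the column targets now have only $a$ possible values. Likewise, the row targets have only $b$ possible values. Since no move is available, $M' \le (p^i - 1)b$ and $N' \le (p^j - 1)a$. If $b \le a$, then $M' \le (p^i - 1)a = (1 - p^{-i})(M' + \alpha - H_0)$, and so \[\rho_i(\bfu) \le M'/p^i \le (1 - p^{-i})(\alpha - H_0).\]

If $a \le b$, we get the other inequality instead. \end{myproof}

To collect many such factors, we distribute the marked positions among many boards. Let $i$ be vertically marked, let $q = p^i$, and let $c_0$ be the common remainder of the column targets modulo $q$. A \emph{cut} at $i$ consists of a \emph{lower} board $\cB^-$ and an \emph{upper} board $\cB^+$, both with the same $N$ and $\beta$ as $\cB$, such that:

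(i) $\bfr$ is the union of $\bfr^-$ and $q$ copies of $\bfr^+$, and $\bfu$ is the union of $\bfu^-$ and $q$ copies of $\bfu^+$.

(ii) $\bfv^- = \bfv$, and the function $x \mapsto qx + c_0$ takes $\bfv^+$ to $\bfc^-$ and $\bfc^+$ to $\bfc$.

(iii) $\alpha^- = \alpha$ and $\alpha^+ = \lfloor (M^- + \alpha - c_0)/q \rfloor$.

Thus each row of $\cB^+$ stands for $q$ identical rows of $\cB$, and $\bfv^+$ records the carries out of $\cB^-$.

The height and column targets of $\cB^-$ agree with those of $\cB$ modulo $q$. In $\cB^+$, corresponding targets satisfy $c^+ = \lfloor c/q \rfloor$ and $H^+ - c^+ = \lfloor (H - c)/q \rfloor$. So, when both pieces are live, a vertically marked position $i' \le i$ remains marked in $\cB^-$, and a vertically marked position $i' > i$ becomes the marked position $i' - i$ of $\cB^+$. The two relevant digits are unchanged. The horizontally marked positions persist in each piece which has at least one row.

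Define the \emph{levels} of a board by \[\lambda_i = \rho_i(\bfr) + \alpha/p^i, \qquad \kappa_j = \rho_j(\bfc) + \beta/p^j.\]

\begin{lemma} \label{cut} At each vertically marked position $i$, a live board admits a cut into two live boards with \[\nu^- + \nu^+ \le \nu, \qquad \Gamma^- + \Gamma^+ \le \Gamma, \qquad \alpha^+ \le \lambda_i + \nu.\] \end{lemma}

\begin{myproof} Write the multiplicity of each row target $r$ as $qa_r + b_r$ with $0 \le b_r < q$. Let $g^\star_r$ be $g_r$ with all variables raised to the power of $q$, so that $p$ divides $g_r^q - g^\star_r$. The product in (\textbf{Z}) equals \[\sum_{(h_r)} \prod_r \binom{a_r}{h_r} g_r^{b_r} (g_r^q - g^\star_r)^{h_r} (g^\star_r)^{a_r - h_r},\] where $r$ runs over the distinct targets. Modulo $p^{\nu + 1}$, we may discard the summands with $\sum h_r > \nu$. Expand the remaining ones by the binomial theorem. We get a linear combination of the products \[\prod_r g_r^{b_r + qt_r} \cdot \prod_r (g^\star_r)^{a_r - t_r}\] with $\sum t_r \le \nu$. Since $\binom{a}{h}\binom{h}{t} = \binom{a}{t}\binom{a - t}{h - t}$, the coefficient of such a product is a multiple of $C = \prod_r \binom{a_r}{t_r}$.

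Fix the $t_r$, and let $\bfr^-$ and $\bfr^+$ have multiplicities $b_r + qt_r$ and $a_r - t_r$. By (\textbf{Z}) and the symmetry in $y_1$, $\ldots$, $y_N$, \[S_\bfv \prod_{r \in \bfr^-} g_r = \sum_{\bfc^-, \bfu^-} Z(\cB^-) S_{\bfc^-} z^{\bfu^-}.\]

We must multiply this by $\prod_{r \in \bfr^+} g^\star_r$, in which all exponents are multiples of $q$. So a summand can contribute to (\textbf{Z}) only if $\bfu^-$ and $\bfc^-$ are as in (i) and (ii), for some $\bfu^+$ and $\bfv^+$. The elements of $\bfv^+$ then lie between $0$ and $\alpha^+$, and the contribution is $Z(\cB^-)Z(\cB^+)$. As $p^{\nu + 1}$ does not divide $Z$, at least one of the cuts so obtained satisfies \[\nu_p(C) + \nu^- + \nu^+ \le \nu.\]

For this cut, $\sigma(\bfr^-) + \sigma(\bfr^+) = \sigma(\bfr) + \nu_p(C)$ by Kummer's theorem. Also $\sigma(\bfu^-) + \sigma(\bfu^+) \ge \sigma(\bfu)$, since digit sums are subadditive. By (ii), the column terms of the two costs add up to $\sigma(\bfc) - \sigma(\bfv)$. Hence, $\Gamma^- + \Gamma^+ \le \Gamma$. Finally, $M^-/q = \rho_i(\bfr) + \sum t_r \le \rho_i(\bfr) + \nu$, which gives the bound on $\alpha^+$. \end{myproof}

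From now on, all cuts are chosen as in Lemma \ref{cut}. When the digits are large, we can already obtain Theorem \ref{gen} with no loss at all. The argument is a simple model for the general one.

\begin{proposition} \label{large} Suppose that the digits of $c$ and $M - c$ add up to at least $p + 2k\ell$ at $k$ positions, and those of $r$ and $N - r$ do so at $\ell$ positions. Then $p^{k\ell}$ divides the number of $M \times N$ binary matrices with all row sums $r$ and all column sums $c$. \end{proposition}

\begin{myproof} These matrices are the fillings of a board with $\alpha = \beta = 0$. Suppose that it has $\nu < k\ell$. Cut at the $k - 1$ smallest of the $k$ positions, in decreasing order, continuing each time with the lower piece. The board being cut always has $\lambda_i < 1$. So each of the $k$ resulting boards has $\alpha \le \nu$ and, by (ii), at most $\nu + 1$ distinct column targets. By (\textbf{M}), each has a marked position with $H_0 \ge 2k\ell > \alpha$. In particular, it has at least one row.

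Cut each of these into $\ell$ pieces in the same way in the other direction. This time $\kappa_j < \nu + 1$, so all pieces have $\beta \le 2\nu < W_0$ and thus at least one column. By Lemma \ref{peel}, the exponent of $p$ is positive for each of the $k\ell$ pieces. These exponents add up to at most $\nu$, a contradiction. \end{myproof}

\section{Cutting Boards II} \label{cut-ii}

For a fixed $p$, we have no absolute bound on $\alpha$ and $\beta$. However, Lemma \ref{peel} does not really need $\alpha$ to be small. It is enough for $\alpha$ to be close to the level, and we will see that this can be restored after each cut by giving up a few positions.

Call a nonempty set $I$ of vertically marked positions \emph{regular} when $\alpha - \lambda_i < p^{\min I - 1}$ for all $i \in I$. Likewise, a nonempty set $J$ of horizontally marked positions is regular when $\beta - \kappa_j < p^{\min J - 1}$ for all $j \in J$. A live board is of \emph{order} $(k, \ell)$ when it has such sets $I$ and $J$ with $|I| = k$ and $|J| = \ell$.

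Nonempty subsets of regular sets are regular. If $\alpha = 0$, the inequality for $I$ holds automatically, and similarly for $\beta$ and $J$. Observe also that a board with a regular $I$ has at least one row. Otherwise, for $i \in I$ we would get $\alpha = H \ge p^i$ and $\alpha - \lambda_i = (1 - p^{-i})\alpha \ge p^{i - 1}$.

\begin{lemma} \label{base} A board of order $(2, 2)$ has $\Gamma \ge 1$. \end{lemma}

\begin{myproof} Suppose that $\Gamma = 0$. By Lemma \ref{cost}, $p$ does not divide $Z$. Apply Lemma \ref{peel} with $i = \max I$ and $j = \max J$. By symmetry, we may assume that its first alternative holds. Lemma \ref{cost} gives $\rho_i(\bfr) \le \rho_i(\bfu)$, and so \[\alpha - \lambda_i = (1 - p^{-i})\alpha - \rho_i(\bfr) \ge (1 - p^{-i})H_0 \ge H_0/p.\]

Since both $\min I$ and $i$ are marked, (\textbf{M}) shows that $H_0 \ge p^{\min I}$. This contradicts the regularity of $I$. \end{myproof}

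Next, we show that the levels of a cheap board are all nearly equal. The proof compares two vertical positions by way of a horizontal one.

\begin{lemma} \label{level} Suppose that a live board has regular sets $I$ and $J$. Then $\lambda_i - \lambda_{i'} \le 6\Gamma + 4$ for all $i$, $i' \in I$. \end{lemma}

\begin{myproof} Take any $j \in J$, and cut at $i'$. Then $\bfv^+$ has at most $\alpha^+ + 1 \le \lambda_{i'} + \Gamma + 1$ distinct elements. By Lemma \ref{cost} for $\cB^+$, \[\rho_j(\bfc) = \rho_j(\bfc^+) \le \rho_j(\bfv^+) + \Gamma \le (1 - p^{-j})(\lambda_{i'} + \Gamma + 1) + \Gamma.\]

The regularity of $J$ gives $\beta/p^j \le \kappa_j/p^j + 1/2$. Adding these two inequalities, we find that \[(1 - p^{-j})\kappa_j \le (1 - p^{-j})(\lambda_{i'} + \Gamma + 1) + \Gamma + 1/2.\]

So $\kappa_j \le \lambda_{i'} + 3\Gamma + 2$. The transposed argument yields $\lambda_i \le \kappa_j + 3\Gamma + 2$. \end{myproof}

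\begin{lemma} \label{half} Let $k$, $\ell$, $t$ be positive integers. A board of order $(2k + t + 3, \ell + t)$ with $\Gamma < 2^t$ can be cut into two boards of order $(k, \ell)$. If $\beta = 0$, then order $(2k + t + 3, \ell)$ suffices. \end{lemma}

\begin{myproof} Cut at the $k$-th smallest element $i$ of $I$. For $i' \le i$, the multisets $\bfr^-$ and $\bfr$ have the same load at $i'$. Since also $\alpha^- = \alpha$, the $k$ smallest elements of $I$ form a regular set in $\cB^-$.

Now let $i' \in I$ with $i' > i$. By (i), $\rho_{i'}(\bfr) \le \rho_{i' - i}(\bfr^+) + M^-/p^{i'}$. By (iii), $(M^- + \alpha)/p^i < \alpha^+ + 2$. Together, these give $\lambda_{i'} \le \lambda^+_{i' - i} + 1$. By Lemmas \ref{cut} and \ref{level}, \[\alpha^+ - \lambda^+_{i' - i} \le \lambda_i + \Gamma - \lambda_{i'} + 1 \le 7\Gamma + 5 < 2^{t + 3}.\]

The $k$ largest elements $i'$ of $I$ satisfy $i' - i \ge t + 4$. So the corresponding positions $i' - i$ form a regular set in $\cB^+$.

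It follows that both pieces have at least one row, and so all elements of $J$ remain marked in both. If $\beta = 0$, we are done. In any case, $J$ is regular in $\cB^+$ because $\kappa^+_j = \kappa_j$. As for $\cB^-$, Lemma \ref{cost} gives $\rho_j(\bfc^-) = \rho_j(\bfv^+) \ge \rho_j(\bfc) - \Gamma$. Thus, for all $j \in J$, \[\beta - \kappa^-_j < p^{\min J - 1} + 2^t - 1 \le p^{\min J + t - 1},\] and the $\ell$ largest elements of $J$ form a regular set in $\cB^-$. \end{myproof}

\section{Proof of Theorems \ref{main} and \ref{gen}} \label{proof}

Say that $(k, \ell)$ \emph{forces} $x$ when all boards of order $(k, \ell)$ have $\Gamma \ge x$. This relation is symmetric in $k$ and $\ell$. By Lemmas \ref{cut} and \ref{half}, \[\text{if $(k, \ell)$ forces $2^{t - 1}$, then $(2k + t + 3, \ell + t)$ forces $2^t$.}\]

So the number of positions lost at each halving is only logarithmic, and the relative losses are summable. Explicitly, let $k_h = 15 \cdot 2^h - 6h - 13$. Then $k_0 = 2$ and $k_{h + 1} = 2k_h + 6h + 7$.

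We claim that $(k_h, k_h)$ forces $4^h$. When $h = 0$, this is Lemma \ref{base}. Suppose that it holds for $h$. With $t = 2h + 1$, we get that $(2k_h + 2h + 4, k_h + 2h + 1)$ forces $2^{2h + 1}$. Transposing and setting $t = 2h + 2$, we get that $(2k_h + 6h + 7, 2k_h + 4h + 6)$ forces $4^{h + 1}$. Neither component exceeds $k_{h + 1}$, and the claim follows.

For elongated boards, we use the last sentence of Lemma \ref{half}. We claim that, when $h \ge h'$, all boards of order $(k_h, k_{h'})$ with $\beta = 0$ have $\Gamma \ge 2^{h + h'}$. The case $h = h'$ has just been settled. To step from $h$ to $h + 1$, set $t = h + h' + 1$. Then $2k_h + t + 3 \le k_{h + 1}$, and both pieces of the cut again have $\beta = 0$, as required.

We are ready for Theorem \ref{gen}. Let $A$ be the number of matrices in question. We may assume that $A \neq 0$ and $k \ge \ell \ge 1$. By permuting rows, the number of these matrices whose first column has a given sum $c$ is a multiple of $\binom{M}{c}$. So $\nu_p(A) \ge k$, which takes care of $\ell = 1$.

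Let $\ell \ge 2$, and consider the board with targets $\bfr$ and $\bfc$ and with $\alpha = \beta = 0$. It is of order $(k, \ell)$. The number $A$ is the product of $Z$ and the numbers of orderings of $\bfr$ and $\bfc$. Since $\bfu$ and $\bfv$ consist entirely of zeroes, Kummer's theorem gives $\nu_p(A) = \Gamma - 2\nu$. As also $\nu \le \nu_p(A)$, we get $\Gamma \le 3\nu_p(A)$.

Choose the largest $h$ and $h'$ with $k_h \le k$ and $k_{h'} \le \ell$. Then $h \ge h'$, $k < 30 \cdot 2^h$, and $\ell < 30 \cdot 2^{h'}$. Therefore, \[3\nu_p(A) \ge \Gamma \ge 2^{h + h'} > k\ell/900.\]

This proves Theorem \ref{gen}, and with it Theorem \ref{main}.

\section{Sparse Expansions} \label{sparse}

We turn to exact exponents. From here on, $p = 2$. A rational number is \emph{$2$-integral} when its denominator is odd, and divisibility by powers of $2$ is understood in the ring of such numbers. For a polynomial, $\nu_2$ denotes the least exponent of $2$ among its coefficients.

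It will be important in the next section that we work slightly more generally than part (b) of Theorem \ref{exact} requires. Fix $M \ge 1$. A \emph{class} consists of all subsets of $\{1, 2, \ldots, M\}$ of size $a$ or $M - a$, for some $a$. Let $\cF$ be a union of classes, the size of each of which is divisible by $2^s$, where $s \ge 1$. Take one variable for each class, and write $\xi_U$ for the variable of the class of $U$. With $x^U = \prod_{a \in U} x_a$, set \[f = \sum_{U \in \cF} \xi_Ux^U, \qquad A(n) = [(x_1x_2 \cdots x_M)^n] \; f^{2n}.\]

So $A(n)$ enumerates the $M \times 2n$ binary matrices whose rows are balanced and whose columns belong to $\cF$. Let $n = \sum_{t \ge 0} 2^tn_t$ be the binary expansion of $n$.

\begin{proposition} \label{cong} Suppose that the positions of any two $1$s in the binary expansion of $n$ differ by at least $s - 1$. Then \[A(n) \equiv \prod_{t \colon n_t = 1} \sum_{U \in \cF} \xi_U^{2^{t + 1}} \pmod{2^{s \cdot s_2(n) + 1}}. \tag{\textbf{A}}\] \end{proposition}

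Take $M = 2m$, let $\cF$ consist of the subsets of size $m$, and set $\xi_U = 1$ and $s = s_2(m)$. Then $A(n) = B(m, n)$, and the right-hand side of (\textbf{A}) is $\binom{2m}{m}^{s_2(n)}$. So (\textbf{A}) is precisely the conjecture, and Proposition \ref{cong} implies part (b) of Theorem \ref{exact}.

We begin with an expansion of $f^{2n}$. The Artin--Hasse exponential $E(z) = \exp(\sum_{t \ge 0} z^{2^t}/2^t)$ has $2$-integral coefficients; see, e.g., \cite{K}. Let $\psi$ be the operation of squaring all variables $x_a$ and $\xi_U$. Define the $2$-integral polynomials $\Theta_d$ by \[\sum_{d \ge 0} \Theta_dz^d = \prod_{U \in \cF} E(\xi_Ux^Uz) = \exp\left(zf + \frac{z^2}{2}\psi f + \frac{z^4}{4}\psi^2f + \cdots\right). \tag{\textbf{E}}\]

Define also $\gamma_0 = 1$ and $\sum_{t = 0}^h 2^t\gamma_t^{2^{h - t}} = 0$ for $h \ge 1$. Taking logarithms shows that $\exp(z) = \prod_t E(\gamma_tz^{2^t})$. Furthermore, $\nu_2(\gamma_h) = 1 - 2^h$. Indeed, by induction the summand with $t < h$ has exponent $t + 2^{h - t} - 2^h$, and this is minimal only at $t = h - 1$.

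Apply this factorisation to each factor of $\exp(zf) = \prod_U \exp(\xi_Ux^Uz)$. We arrive at \[A(n) = \sum_\bfd (2n)! \prod_t \gamma_t^{d_t} \cdot T(\bfd), \qquad T(\bfd) = [(x_1x_2 \cdots x_M)^n] \prod_t \psi^t\Theta_{d_t},\] where $\bfd = (d_0, d_1, \ldots)$ runs over the sequences of nonnegative integers with $\sum 2^td_t = 2n$. The exponent of $2$ in the $\bfd$-summand is its \emph{score} \[\sum_t d_t - s_2(n) + \nu_2(T(\bfd)).\]

By (\textbf{E}), $T(\bfd)$ is a weighted count of \emph{configurations}. A configuration consists of a multiset of $d_t$ members of $\cF$ for each $t$, such that every element of $\{1, 2, \ldots, M\}$ is covered exactly $n$ times when the sets of the $t$-th multiset are counted $2^t$ times each. The weights are $2$-integral. They do not change when we permute the ground set or complement all of the sets.

Suppose that $T(\bfd) \neq 0$. Define the \emph{carries} $b_h = 2^{-h}\sum_{t < h} 2^t(d_t - 2n_t)$. These are integers, they vanish for $h = 0$ and for all large $h$, and \[d_t = 2b_{t + 1} - b_t + 2n_t. \tag{\textbf{D}}\]

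In a configuration, consider how many times the sets with $t < h$ cover a given element, and how many times they miss it. Both numbers are congruent to $n$ modulo $2^h$, so both are at least $n \bmod 2^h$. Hence, $b_h \ge 0$. If $b_h = 0$, both numbers equal $n \bmod 2^h$, and the parts of the configuration with $t < h$ and $t \ge h$ can be chosen independently.

So the vanishing carries split $\bfd$ into \emph{blocks}, and the score of $\bfd$ is the sum of their scores. After renumbering, a block is a sequence $d_0$, $\ldots$, $d_L$ of the same kind, attached to a subword $n_0$, $\ldots$, $n_L$ of the digits, with $b_0 = b_{L + 1} = 0$ and $b_1$, $\ldots$, $b_L \ge 1$. We write $T$ for its weighted count and $w$ for the number of $1$s in its subword.

If $L = 0$, then $d_0 = 2n_0$, and $T$ is $1$ or $\frac{1}{2}\sum_U \xi_U^2$. The score is then at least $sw$. Exactly one $\bfd$ consists entirely of such blocks, and its summand is the right-hand side of (\textbf{A}) times a ratio of odd integers. Call the blocks with $L \ge 1$ \emph{long}. By (\textbf{D}), a long block has $n_L = 1$ and $\sum d_t = \sum b_t + 2w$. We conclude that (\textbf{A}) holds provided that every long block which occurs has a score greater than $sw$; that is, provided that \[b_1 + b_2 + \cdots + b_L + \nu_2(T) > (s - 1)w. \tag{\textbf{L}}\]

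\begin{lemma} \label{orbit} In a long block, $\nu_2(T) \ge s$ if $b_1$ is odd. If $b_1$ is even, then $\nu_2(T) \ge s - 1$ when $n_0 = 1$ and $\nu_2(T) \ge s - b_1$ when $n_0 = 0$. \end{lemma}

\begin{myproof} Fix $t$. Let $T_U$ be obtained from $T$ by counting each configuration as many times as $U$ occurs in its $t$-th multiset. Then $d_tT = \sum_U T_U$. By symmetry, $T_U$ is constant over each class, so $2^s$ divides $d_tT$. If $b_1$ is odd, then so is $d_1$. Otherwise, we use $d_0 = 2(b_1 + n_0)$ together with $\nu_2(2b_1) \le b_1$. \end{myproof}

\begin{myproof}[Proof of Proposition \ref{cong}] In all three cases of Lemma \ref{orbit}, $b_1 + \nu_2(T) \ge s + n_0$. So the left-hand side of (\textbf{L}) is at least $L - 1 + n_0 + s$. By the spacing condition, $L - 1 + n_0 \ge (w - 1)(s - 1)$, and (\textbf{L}) follows. \end{myproof}

When $\cF$ is a single class, Proposition \ref{cong} also determines the exponent of $2$, for suitably spaced $n$, in the numbers $U_{a, M - a}(n)$ proposed for study in \cite{B2}. In this generality, the spacing condition cannot be dropped. For $M = 4$ and $a = 1$ we get $s = 3$ and the closed walks in $\mathbb{Z}^4$, where by \cite{B2} the exponent exceeds $3s_2(n)$ as soon as $n$ has two adjacent $1$s.

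\section{Three Binary Digits} \label{three}

When $s_2(m) \le 2$, the spacing condition is vacuous. So, for part (a) of Theorem \ref{exact}, we may assume that $s_2(m) = 3$. From now on, $M = 2m$, the family $\cF$ consists of the subsets of size $m$, all $\xi_U = 1$, and $s = 3$. We must verify (\textbf{L}) for all long blocks.

For $\epsilon \in \{0, 1\}$, let $\cC_\epsilon$ be the linear operator which sends $\prod x_a^{2i_a + \epsilon}$ to $\prod x_a^{i_a}$ and all other monomials to zero. It satisfies $\cC_\epsilon(F \cdot \psi G) = G \cdot \cC_\epsilon F$. Given a block, set \[G_0 = 1, \qquad G_{t + 1} = \cC_{n_t}(G_t\Theta_{d_t}).\]

Then $G_{L + 1} = T$. By (\textbf{D}) and induction, $G_t$ is symmetric, homogeneous of degree $mb_t$, and of degree at most $b_t$ in each variable. So, if $b_t \le 1$, it is a scalar multiple of $f^{b_t}$. If $b_t = 2$, it is a linear combination of $P_0$, $P_1$, $\ldots$, $P_m$, where $P_r$ is the sum of the $\binom{2m}{2r}\binom{2r}{r}$ monomials with $r$ exponents equal to $2$, $r$ equal to $0$, and the rest equal to $1$.

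Call a symmetric $2$-integral polynomial \emph{heavy} when the sum of its coefficients over each orbit of monomials, under permutations of the variables, is divisible by $8$. Let $K = \binom{2m}{m}$. Since $\nu_2(K) = 3$, the polynomial $f$ is heavy. Both operators $\cC_\epsilon$ preserve heaviness. So does multiplication by a symmetric $2$-integral polynomial, because all monomials in one orbit contribute equally to each orbit sum of the product. A heavy constant is a multiple of $8$.

\begin{lemma} \label{heavy} (a) Both $\cC_1\Theta_4$ and $\cC_1(f\Theta_3)$ are divisible by $2$.

(b) If $G = \sum_r a_rP_r$ is heavy, then $\cC_1(G\Theta_2)$ is divisible by $2$.

(c) The polynomial $\cC_1\Theta_6$ is heavy. \end{lemma}

\begin{myproof} We have $\cC_1(1) = 0$, $\cC_1(f^2) = K$, and $\cC_1(f^4) = Df$. Here, $D$ counts the $2m \times 4$ binary matrices with balanced columns whose first $m$ rows have sum $3$ and whose other rows have sum $1$. So $D = \sum \binom{m}{i_1, i_2, i_3, i_4}^2$ is the $m$-th Domb number. Proposition 2 of \cite{B2} states that $\nu_2(D) \ge 2s_2(m) = 6$. By (\textbf{E}), \begin{gather*} \cC_1\Theta_4 = \left(\frac{D}{24} + \frac{K}{4}\right)f, \qquad \cC_1(f\Theta_3) = \left(\frac{D}{6} + \frac{K}{2}\right)f,\\ \cC_1\Theta_6 = \frac{\cC_1(f^6)}{720} + \left(\frac{D}{48} + \frac{K}{16}\right)f^2 + \frac{K}{8}\psi f. \end{gather*}

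Part (a) is now clear. For part (b), $\Theta_2 = (f^2 + \psi f)/2$. A direct count gives $\cC_1(P_rf^2) = \binom{m}{r}^2\binom{2r}{r}f$, while $\cC_1(G \cdot \psi f) = a_0f$. Since $G$ is heavy and $\nu_2\binom{2m}{2r} = \nu_2\binom{m}{r}$, each $a_r\binom{m}{r}\binom{2r}{r}$ is divisible by $8$. The claim follows.

For part (c), let $N_r$ be the number of $2m \times 6$ binary matrices with balanced columns in which $2r$ rows have sum $1$ or $5$ and the rest have sum $3$. (Necessarily, the sums $1$ and $5$ occur $r$ times each.) The coefficients of $\cC_1\Theta_6$ over the monomials of $P_r$ add up to \[\frac{1}{720}\left(N_r + 45K^2\binom{m}{r}^2\right) + \frac{DK}{48}\binom{m}{r}^2,\] plus $K^2/8$ if $r = m$. Both $DK/48$ and $K^2/8$ are divisible by $8$.

To handle $N_r$, we transpose the matrices and apply Proposition \ref{cong} to a ground set of size $6$, with $m$ in the role of $n$. The subsets of size $3$ form a class of $20$, and those of size $1$ or $5$ form a class of $12$. So we may take $s = 2$ there, with no spacing condition. We obtain \[\sum_r N_r\xi^{2r} \equiv \prod_t \left(20 + 12\xi^{2^{t + 1}}\right) \equiv 64(1 + \xi^2)^m \pmod{128},\] where $t$ runs over the three exponents in the binary expansion of $m$. Hence, both $N_r$ and $45K^2\binom{m}{r}^2$ are congruent to $64\binom{m}{r}$ modulo $128$. Their sum is divisible by $128$, and $\nu_2(720) = 4$. \end{myproof}

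\begin{myproof}[Proof of part (a) of Theorem \ref{exact}] Consider a long block, and split it into \emph{stretches} at the indices $h$ with $b_h \le 1$. Over a stretch from $h$ to $h'$, the recursion for $G_t$ takes $f^{b_h}$ to $\tau f^{b_{h'}}$ for some $2$-integral number $\tau$. The product of these numbers is $T$. Define the \emph{balance} of the stretch to be \[\nu_2(\tau) + \sum_{t = h}^{h' - 1} (b_{t + 1} - 2n_t).\]

Then (\textbf{L}) says that the total balance is positive. In each stretch, all terms $b_{t + 1} - 2n_t$ other than the last one are nonnegative.

We show first that a stretch with $b_{h'} = 1$ has a nonnegative balance. Its last term is at least $-1$. So the claim is clear unless all of its digits are $1$s and all of its inner carries equal $2$, in which case we need $\tau$ to be even. If the stretch has a single step, then by (\textbf{D}) it yields $\cC_1\Theta_4$ or $\cC_1(f\Theta_3)$, and part (a) of Lemma \ref{heavy} applies. Otherwise, its first step yields $\cC_1\Theta_6$ or $\cC_1(f\Theta_5)$. Both are heavy, and so are all subsequent polynomials. The last step is $G \mapsto \cC_1(G\Theta_2)$, and part (b) of the lemma applies.

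It remains to show that the final stretch has a positive balance. Its last term is $-2$. If it begins with $b_h = 1$, then it begins with the heavy polynomial $f$, and so $\nu_2(\tau) \ge 3$. Otherwise, it is the whole block and $b_1 \ge 2$. Then it suffices that $b_1 - 2n_0 + \nu_2(T) \ge 3$. This follows from Lemma \ref{orbit} unless $n_0 = 1$ and $b_1 = 2$. In that last case, $G_1 = \cC_1\Theta_6$ is heavy, and so $\nu_2(T) \ge 3$. \end{myproof}

\section{Further Work} \label{further}

Does Theorem \ref{gen} hold with $k\ell$ in place of $k\ell/2700$? Proposition \ref{large} is some evidence that it might. A positive answer would give the divisibility half of Bhattacharya's conjecture. Our constant can certainly be improved by closer bookkeeping. However, the cuts of Section \ref{cut-ii} give up some positions at every scale, and so reaching the constant $1$ seems to call for a way to cut without loss.

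The other half of the conjecture is an upper bound on the exponent. Outside the families of Theorem \ref{exact} and their transposes, we know of no upper bound in terms of $s_2(m)$ and $s_2(n)$ alone. Even one of the form $O(s_2(m)s_2(n))$ would be interesting.

Finally, in Section \ref{three} the case of two digits, applied to transposed matrices, supplied the factor of $2$ which was missing in the case of three. It is natural to ask how much further this alternation between rows and columns can be taken. The smallest value of $m$ for which the conjecture is not yet known for all $n$ is now $m = 15$.

\begin{thebibliography}{99}

\bibitem{D} Bernard Dwork, On the Zeta Function of a Hypersurface, \emph{Publications Math\'{e}matiques de l'IH\'{E}S}, 1962.

\bibitem{K} Neal Koblitz, \emph{$p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions}, second edition, Springer, 1984.

\bibitem{SS} Kira Samol and Duco van Straten, Dwork Congruences and Reflexive Polytopes, arXiv:0911.0797, 2009.

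\bibitem{MV} Anton Mellit and Masha Vlasenko, Dwork's Congruences for the Constant Terms of Powers of a Laurent Polynomial, arXiv:1306.5811, 2013; \emph{International Journal of Number Theory}, 2016.

\bibitem{DKTZ} Robert Dougherty-Bliss, Christoph Koutschan, Natalya Ter-Saakov, and Doron Zeilberger, The (Symbolic and Numeric) Computational Challenges of Counting 0-1 Balanced Matrices, arXiv:2410.07435, 2024.

\bibitem{B1} Nikolai Beluhov, Powers of 2 in Balanced Grid Colourings, arXiv:2504.21451, 2025; \emph{Enumerative Combinatorics and Applications}, 2026.

\bibitem{B2} Nikolai Beluhov, Powers of 2 in High-Dimensional Lattice Walks, arXiv:2506.12789, 2025; \emph{Enumerative Combinatorics and Applications}, 2026.

\end{thebibliography}
\end{document}
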